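\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:pw}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Cc}{\mathscr C}
\newcommand{\Dd}{\mathscr D}
\newcommand{\F}{\mathbb F_2}
\newcommand{\form}[3]{\langle #1,#2\rangle_{#3}}

\title{Stable classes with bounded linear rankwidth:\\ a short proof by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ne\v{s}et\v{r}il, Ossona de Mendez, Rabinovich and Siebertz proved that, for a class of graphs with bounded linear rankwidth, seven conditions are equivalent. Among them are being stable, excluding a semi-induced half-graph, and being a first-order transduction of a class with bounded pathwidth. We give a short proof of this theorem. The hard implication takes one Gaussian elimination and one application of the pigeonhole principle. The same elimination sharpens three bounds for graphs with linear rankwidth at most~$r$. 1)~Those that exclude a fixed half-graph are a transduction of graphs with pathwidth at most~$r$. 2)~Each of them can be partitioned into $4^{r+1}$ cographs. 3)~They can be encoded with $2r+O(\log r)$ bits per vertex.
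\end{abstract}

\section{Introduction}

One way to show that a class of dense graphs is simple is to encode it in a class of sparse graphs, so that a first-order formula can do the decoding. Stability theory supplies an obstruction: sparse classes do not define long linear orders, so the dense class cannot contain large half-graphs. For classes with bounded linear rankwidth this is the only obstruction, by the following theorem of Ne\v{s}et\v{r}il, Ossona de Mendez, Rabinovich and Siebertz~\cite{NORS}. (The terms are defined in Section~\ref{sec:prelim}.)

\begin{thmA}
For a class $\Cc$ with bounded linear rankwidth, the following are equivalent:
\begin{enumerate}[(1),nosep]
\item $\Cc$ is stable,
\item $\Cc$ is monadically stable,
\item $\Cc$ has $2$-covers with bounded shrubdepth,
\item $\Cc$ is sparsifiable,
\item $\Cc$ excludes some semi-induced half-graph,
\item $\Cc$ is a transduction of a class with bounded expansion,
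\item $\Cc$ is a transduction of a class with bounded pathwidth.
\end{enumerate}
\end{thmA}

The difficulty lies in $(5)\Rightarrow(7)$. The proof in~\cite{NORS} applies Simon's factorization forest theorem to a linear NLC-expression, and then subdivides the intervals of the factorization. A second proof by the same authors~\cite{NORS2} follows chains of references between neighborhood bases. Later proofs cover more general classes. They use Colcombet's deterministic factorizations for bounded rankwidth~\cite{NOPRS}, an induction on the order of the half-graph for bounded twin-width~\cite{GPT}, and Haussler's packing lemma with an analysis of near-twins for monadically stable classes with inherently linear neighborhood complexity~\cite{DGP}. Each of these proofs builds a decomposition with several levels and bounds its depth.

The proof given here needs no such decomposition, and has two steps. First, Gaussian elimination writes the adjacency of $u<v$ as a sum over the intervals that contain both vertices, for a family of intervals with small overlap (Lemma~\ref{lem:elim}). Second, the comparison $u<v$ is replaced by a comparison of two bounded integers, which are lengths of longest directed paths (Lemma~\ref{lem:order}). The sparse graph is just the incidence graph of the vertices and the intervals. This gives a sharp form of the implication.

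\begin{thmB}
For all $r$ and $h$, the class of graphs with linear rankwidth at most $r$ and no semi-induced half-graph of order $h$ is a transduction of the class of graphs with pathwidth at most $r$.
\end{thmB}

The proof of Theorem~\ref{thm:pw} occupies Sections~\ref{sec:lrw} and~\ref{sec:order}, and quotes no result. The other implications are proved in Section~\ref{sec:covers} from standard facts on sparse classes and shrubdepth. For conditions (3) and (4), \cite{NORS} relies on the theory of structurally bounded expansion~\cite{SBE}; we give direct arguments instead. Section~\ref{sec:cog} is not needed for Theorem~\ref{thm:main}. It improves the coloring and counting theorems of~\cite{NORS}, replacing bounds of the form $2^{\Theta(r^2)}$ by $2^{O(r)}$.

Several ingredients are borrowed. Lemma~\ref{lem:elim} is the Bruhat representation of quasiseparable matrices of Pernet and Storjohann~\cite[Section~4.2]{PS}, applied to an adjacency matrix. Its intervals play the role of the activity intervals of~\cite{NORS,NORS2}. Those papers also observe that a long alternation of two types of vertices yields a half-graph. Coloring by longest paths is the classical device behind the theorems of Gallai--Roy and Mirsky~\cite{Mirsky}. Our contribution is to see that, on the Bruhat representation, this coloring alone removes the order.

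\section{Classes, transductions and covers}\label{sec:prelim}

\subsection{Graphs and width measures}

Graphs are finite and simple. Let $G$ be a graph on $[n]=\{1,\dots,n\}$, with adjacency matrix $A$ over $\F$. The \emph{cut matrix at $c$} is the submatrix of $A$ with rows $1,\dots,c$ and columns $c+1,\dots,n$. A graph has \emph{linear rankwidth} at most $r$ if its vertices can be numbered so that all cut matrices have rank at most $r$. Its rankwidth is then also at most $r$.

A graph has \emph{pathwidth} at most $r$ if there is a sequence of sets of at most $r+1$ vertices such that each edge lies in some set, and each vertex lies in a nonempty run of consecutive sets and in no others. For treewidth, treedepth and bounded expansion see~\cite{Sparsity}; we use them only through Section~\ref{sec:facts}. A class is \emph{weakly sparse} if it excludes some $K_{t,t}$ as a subgraph.

A \emph{semi-induced half-graph of order $h$} consists of distinct vertices $a_1,\dots,a_h,b_1,\dots,b_h$ such that $a_p$ is adjacent to $b_q$ exactly when $p\le q$.

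\subsection{Transductions and stability}

To \emph{mark} a graph is to add unary predicates from a fixed finite set. A class $\Cc$ is a \emph{transduction} of a class $\Dd$ if there are first-order formulas $\nu(x)$ and $\varphi(x,y)$ such that every graph of $\Cc$ arises from some marked graph of $\Dd$ by taking the vertices that satisfy $\nu$ and joining the pairs that satisfy $\varphi$. As in~\cite{NORS}, vertices may not be copied. The class $\Cc$ is \emph{sparsifiable} if $\Cc$ and some weakly sparse class are transductions of each other.

A class is \emph{stable} if for each formula $\varphi(\bar x,\bar y)$ there is an $\ell$ such that no graph of the class contains tuples $\bar a_1,\dots,\bar a_\ell,\bar b_1,\dots,\bar b_\ell$ with $\varphi(\bar a_p,\bar b_q)\Leftrightarrow p\le q$. It is \emph{monadically stable} if this remains true when its graphs are marked arbitrarily.

\subsection{Shrubdepth and covers}

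A \emph{connection model} of $G$ is a rooted tree whose leaves are the vertices of $G$, with a label $\gamma(v)\in\Gamma$ at each leaf and a symmetric relation $R(z)$ on $\Gamma$ at each inner node. Distinct vertices $u,v$ with least common ancestor $z$ must be adjacent exactly when $(\gamma(u),\gamma(v))\in R(z)$. A class has \emph{bounded shrubdepth} if its graphs have connection models of bounded height over a fixed finite set $\Gamma$. A model with one label is a \emph{cotree}, and a graph with a cotree is a \emph{cograph}. Height counts the nodes on a longest path from the root to a leaf.

A class has \emph{$2$-covers with bounded shrubdepth} if each of its graphs $G$ has a family of boundedly many vertex sets $U$ such that any two vertices lie in a common set, and all the graphs $G[U]$ together form a class with bounded shrubdepth.

\subsection{Standard facts}\label{sec:facts}

The following are used only in Section~\ref{sec:covers}.

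\begin{enumerate}[(F1)]
\item Classes with bounded treewidth, and so those with bounded pathwidth, have bounded expansion. For each $p$, the graphs of a class with bounded expansion have colorings with boundedly many colors in which any $i\le p$ colors induce a graph of treedepth at most $i$~\cite{Sparsity}. For $p=2$ this is a proper coloring in which any two colors induce a star forest.
\item Every transduction of a class with bounded expansion is stable and monadically stable~\cite{AA,PZ}.
\item Every transduction of a class with bounded treedepth has bounded shrubdepth. In a class with bounded shrubdepth, induced paths have bounded length~\cite{shrub}.
\item Every weakly sparse transduction of a class with bounded rankwidth has bounded treewidth. Indeed, bounded rankwidth is equivalent to bounded cliquewidth~\cite{OS}, which is preserved by transductions~\cite{CE} and implies bounded treewidth for weakly sparse classes~\cite{GW}.
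\end{enumerate}

\section{Linear rankwidth}\label{sec:lrw}

Fix a graph $G$ on $[n]$, with adjacency matrix $A$, whose cut matrices have rank at most $r$.

\subsection{Gaussian elimination}

\begin{lemma}\label{lem:elim}
There are intervals $I_k=[s_k,t_k]\subseteq[n]$ with $s_k<t_k$, and vectors $f_k,g_k\in\F^n$, indexed by a finite set $K$, such that
\begin{enumerate}[(a),nosep]
\item the $s_k$ are pairwise distinct, and so are the $t_k$;
\item $A(u,v)=\sum_{k\,:\,u,v\in I_k}f_k(u)g_k(v)$ whenever $u<v$;
\item for each $c$, the set $K_c=\{k\in K: s_k\le c<t_k\}$ has at most $r$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $M=A$. While $M\ne0$, let $s$ be the index of its first nonzero row, and let $t$ be the position of the last $1$ in that row. Let $f$ be column $t$, let $g^{\mathsf T}$ be row $s$, and replace $M$ by $M+fg^{\mathsf T}$. This clears row $s$ and column $t$, and zero rows and columns stay zero. So the process ends with $A=\sum_k f_kg_k^{\mathsf T}$, where the first $1$ of $f_k$ is at $s_k$, the last $1$ of $g_k$ is at $t_k$, and (a) holds.

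Let $K=\{k:s_k<t_k\}$. If $u<v$ and $f_k(u)g_k(v)=1$, then $s_k\le u<v\le t_k$. This gives~(b). It also shows that the cut matrix at $c$ is $PQ^{\mathsf T}$, where the columns of $P$ are the $f_k$ restricted to $[1,c]$ and the columns of $Q$ are the $g_k$ restricted to $[c+1,n]$, for $k\in K_c$. By (a), the columns of $P$ have distinct first nonzero positions, and those of $Q$ have distinct last nonzero positions. Both matrices thus have independent columns, so $|K_c|=\operatorname{rank}(PQ^{\mathsf T})\le r$.
\end{proof}

\subsection{Layers and the incidence graph}

Scan the intervals in the order of their left ends. The earlier intervals that meet $I_k$ have their indices in $K_{s_k-1}$, so there are at most $r$ of them. Hence we can greedily give each interval a \emph{layer} in $L=\{0,\dots,r\}$ so that intervals in the same layer are disjoint.

Let $S(u,v)\subseteq L$ be the set of layers of the intervals that contain both $u$ and $v$. Since each layer consists of disjoint intervals,
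\begin{equation}\label{eq:convex}
S(u,w)=S(u,v)\cap S(v,w)\qquad\text{whenever }u\le v\le w.
\end{equation}
If $v$ lies in an interval $I_k$ of layer $i$, put $x_i(v)=f_k(v)$ and $y_i(v)=g_k(v)$. If no interval of layer $i$ contains $v$, put $x_i(v)=y_i(v)=0$. The \emph{type} of $v$ is $(x_i(v),y_i(v))_{i\in L}$, so there are $4^{r+1}$ possible types. For $S\subseteq L$ let
\[
\form uvS=\sum_{i\in S}x_i(u)\,y_i(v)\in\F.
\]
This value depends only on $S$ and on the types of $u$ and $v$. Lemma~\ref{lem:elim}(b) now reads
\begin{equation}\label{eq:adj}
A(u,v)=\form uv{S(u,v)}\qquad\text{whenever }u<v.
\end{equation}

Let $H$ be the bipartite graph with sides $[n]$ and $K$ in which $v$ is adjacent to $k$ when $v\in I_k$.

\begin{lemma}\label{lem:H}
The graph $H$ has pathwidth at most $r$.
\end{lemma}

\begin{proof}
For $v=1,\dots,n$ in turn, list the two sets $K_{v-1}\cup\{v\}$ and $K_v\cup\{v\}$. Each has at most $r+1$ elements, and each vertex of $H$ lies in a run of consecutive sets. If $v\in I_k$, then $k\in K_{v-1}\cup K_v$ because $s_k<t_k$. So each edge lies in some set.
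\end{proof}

\section{Excluding a half-graph}

\subsection{Removing the linear order}\label{sec:order}

Assume now that $G$ has no semi-induced half-graph of order $h$. Formula~\eqref{eq:adj} needs the order of $u$ and $v$ only when exchanging them changes its value. We therefore define, for each $S\subseteq L$, an acyclic digraph $D_S$ on $[n]$ with an arc $u\to v$ when
\[
u<v,\qquad S(u,v)=S,\qquad\text{and}\qquad\form uvS\ne\form vuS .
\]
Let $\rho_S(v)$ be the number of arcs of a longest directed path of $D_S$ ending at $v$.

\begin{lemma}\label{lem:order}
All the numbers $\rho_S(v)$ are at most $2h\cdot16^{r+1}$. Moreover, if $u\ne v$ and $S=S(u,v)$, then
\begin{equation}\label{eq:free}
A(u,v)=\form uvS\qquad\text{whenever }\rho_S(u)\le\rho_S(v).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $D_S$ has a directed path with more than $2h\cdot16^{r+1}$ arcs. By~\eqref{eq:convex}, any two distinct vertices $u,v$ of this path satisfy $S(u,v)=S$. Take every other arc of the path, starting with the first. Some $h+1$ of these arcs $a_p\to b_p$ have the same ordered pair of types. Number them so that
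\[
a_1<b_1<a_2<b_2<\dots<a_{h+1}<b_{h+1}.
\]
By~\eqref{eq:adj}, $A(a_p,b_q)$ equals $\form{a_1}{b_1}S$ for $p\le q$, and equals the other value $\form{b_1}{a_1}S$ for $p>q$. So either $(a_1,\dots,a_h;b_1,\dots,b_h)$ or $(b_1,\dots,b_h;a_2,\dots,a_{h+1})$ is a semi-induced half-graph of order $h$, a contradiction.

For $u<v$, statement~\eqref{eq:free} is~\eqref{eq:adj}. If $v<u$ and $\rho_S(u)\le\rho_S(v)$, then $v\to u$ is not an arc of $D_S$, since $\rho_S$ increases strictly along arcs. Hence $\form uvS=\form vuS=A(u,v)$.
\end{proof}

\begin{theorem}\label{thm:pw}
For all $r$ and $h$, the class of graphs with linear rankwidth at most $r$ and no semi-induced half-graph of order $h$ is a transduction of the class of graphs with pathwidth at most $r$.
\end{theorem}

\begin{proof}
Given such a graph $G$, take the graph $H$ of Lemma~\ref{lem:H}. Mark each $k\in K$ with its layer, and each $v\in[n]$ with its type and the numbers $\rho_S(v)$ for $S\subseteq L$. By Lemma~\ref{lem:order}, the number of marks is bounded in terms of $r$ and $h$. The vertices of $G$ are those that carry a type. For distinct such $u,v$, the set $S=S(u,v)$ is the set of layers of their common neighbors in $H$. One of $\rho_S(u)\le\rho_S(v)$ and $\rho_S(v)\le\rho_S(u)$ holds, so~\eqref{eq:free} determines $A(u,v)$ from $S$ and the marks of $u$ and $v$. This finite case distinction is a first-order formula that depends only on $r$ and $h$.
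\end{proof}

\begin{remark}
For $r\ge2$ the pathwidth bound is optimal. Graphs with pathwidth at most $r$ have linear rankwidth at most $r$ and exclude a half-graph, and they are not a transduction of graphs with pathwidth at most $r-1$~\cite{BNOS}.
\end{remark}

\subsection{Covers and sparsification}\label{sec:covers}

It remains to connect conditions (3) and (4) with the others.

\begin{lemma}\label{lem:cover}
The class in Theorem~\ref{thm:pw} has $2$-covers with bounded shrubdepth.
\end{lemma}

\begin{proof}
Color $H$ by (F1) with $p=2r+4$. The \emph{palette} of $v\in[n]$ is the set of colors on its closed neighborhood $N_H[v]$; it has at most $r+2$ elements. For each choice of at most two palettes, let $U$ be the set of vertices with one of these palettes. There are boundedly many such sets, and any two vertices of $G$ lie in one of them. The subgraph of $H$ induced by $N_H[U]$ uses at most $p$ colors, so it has treedepth at most $p$. The formula of Theorem~\ref{thm:pw} inspects only $u$, $v$ and their common neighbors, so it produces $G[U]$ from this subgraph. Now apply (F3).
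\end{proof}

The next lemma is essentially due to Gajarsk\'y et al.~\cite{SBE}, and the use of connected components in its proof is their idea. We include a proof because their transductions may copy vertices.

\begin{lemma}\label{lem:sparsify}
A class $\Cc$ with bounded rankwidth that has $2$-covers with bounded shrubdepth is sparsifiable.
\end{lemma}

\begin{proof}
Let $U$ be a set in the cover of $G\in\Cc$, and take a connection model of $G[U]$. By inserting nodes with one child, we may assume that the root is at level $0$ and all leaves are at a fixed level $d$. Mark each $v\in U$ with the index of $U$ in the cover, its label $\gamma(v)$, and the relations $R_0(v),\dots,R_{d-1}(v)$ of its ancestors at levels $0,\dots,d-1$.

We define partitions $\mathcal P_0=\{U\},\mathcal P_1,\dots,\mathcal P_d$ of $U$ such that each part $X$ of $\mathcal P_j$ lies below one node $z$ of level $j$. For $j<d$, let $G_X$ arise from $G[X]$ by complementing the pairs whose labels are related by $R(z)$. Let $\mathcal P_{j+1}$ consist of the components of the graphs $G_X$. No edge of $G_X$ joins vertices below different children of $z$, so the required property persists. In particular, $\mathcal P_d$ consists of singletons. If $u,v\in U$ are distinct and $\mathcal P_j$ is the last partition that keeps them together, then
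\begin{equation}\label{eq:decode}
uv\in E(G)\iff(\gamma(u),\gamma(v))\in R_j(u).
\end{equation}
Replacing each relation of the model by its symmetric difference with $R(z)$, and restricting to $X$, gives a connection model of $G_X$. By (F3), the components of $G_X$ have bounded diameter. By induction on $j$, each $\mathcal P_j$ is therefore defined by a fixed formula in the marked graph $G$.

For every $U$ and $j$, choose and mark one representative in each part of $\mathcal P_j$. Let $G'$ be the graph on $V(G)$ that joins each representative to the other vertices of its part. The class $\Dd$ of these graphs is a transduction of $\Cc$. Each vertex has boundedly many representatives, so subgraphs of $G'$ have bounded average degree. Thus $\Dd$ is weakly sparse, and it has bounded treewidth by (F4).

To recover $G$, keep all the marks and color $G'$ by (F1) with $p=2$. Each edge of $G'$ can be written as $uv$, where $v$ is the only neighbor of $u$ in its color. Mark $u$ with this color and with the lists of partitions in which $v$ represents $u$ and in which $u$ represents $v$. Fixed formulas now define all the partitions in $G'$, and then the edges of $G$ by~\eqref{eq:decode}. So $\Cc$ is a transduction of $\Dd$.
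\end{proof}

\begin{theorem}\label{thm:main}
For a class $\Cc$ with bounded linear rankwidth, conditions \textup{(1)--(7)} of the introduction are equivalent.
\end{theorem}

\begin{proof}
Each of (1) and (2) implies (5), by considering the adjacency formula. Theorem~\ref{thm:pw} gives $(5)\Rightarrow(7)$, and (F1) gives $(7)\Rightarrow(6)$. By (F2), condition (6) implies both (1) and (2). Finally, Lemmas~\ref{lem:cover} and~\ref{lem:sparsify} give $(5)\Rightarrow(3)\Rightarrow(4)$, and (F4) with (F1) gives $(4)\Rightarrow(6)$.
\end{proof}

\section{Counting, and partition into cographs}\label{sec:cog}

We return to the setting of Section~\ref{sec:lrw}, with no half-graph excluded. The next two theorems are proved in~\cite{NORS} with the constants $(r+2)!\,2^{\binom r2}3^{r+2}$ and $3(r+2)!\,2^{\binom{r+1}2}$ respectively. The constants below are smaller for every $r$.

\begin{theorem}
Up to isomorphism, there are at most $\bigl[(r+2)^24^{r+1}\bigr]^n$ graphs of order $n$ with linear rankwidth at most $r$.
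\end{theorem}

\begin{proof}
For each vertex $v$, record its type, the layer of the interval starting at $v$ (if any), and the layer of the interval ending at $v$ (if any). These intervals are unique by Lemma~\ref{lem:elim}(a). The records determine all intervals and their layers, and hence $G$ by~\eqref{eq:adj}.
\end{proof}

\begin{theorem}\label{thm:cog}
Every graph $G$ with linear rankwidth at most $r$ can be partitioned into at most $4^{r+1}$ induced cographs with cotrees of height at most $r+2$. Hence $\chi(G)\le4^{r+1}\omega(G)$.
\end{theorem}

\begin{proof}
Group the vertices by the pair of sets $B=\{i:x_i(v)=1\}$ and $T=\{i\in B:y_i(v)=1\}$. Let $W$ be one group, and put $w(u,v)=|S(u,v)\cap T|$. For distinct $u,v\in W$, we have $A(u,v)\equiv w(u,v)\pmod 2$ by~\eqref{eq:adj}, and $w(u,v)\le r$ by Lemma~\ref{lem:elim}(c). By~\eqref{eq:convex}, $w(u,v)$ cannot increase when $u$ and $v$ move apart.

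For each $j=1,\dots,|T|$, cut $W$ from left to right into \emph{$j$-blocks}. A $j$-block consists of the first unused vertex $s$ and all later $v\in W$ with $w(s,v)\ge j$. Two vertices in the same $j$-block satisfy $w\ge j$. If $u<v$ lie in distinct, nonconsecutive $j$-blocks, let $s,s'$ be the first vertices of the two blocks after that of $u$. Then $u<s<s'\le v$, so $w(u,v)\le w(s,s')<j$.

Split $W$ into at most $2^{|T|}$ classes according to the parity of the position of the $j$-block, for each $j$. On each class, the relation ``$u=v$ or $w(u,v)\ge j$'' is an equivalence for every $j=0,\dots,r+1$. These equivalences are nested; the first is total and the last is equality. Their classes form a tree of height $r+2$ in which the least common ancestor of distinct $u,v$ is at level $w(u,v)$. With joins at odd levels and disjoint unions at even levels, this tree is a cotree.

The number of classes is at most $\sum_{T\subseteq B\subseteq L}2^{|T|}=4^{r+1}$. The bound on $\chi$ follows because cographs are perfect.
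\end{proof}

\section{Conclusion and open problems}

The order witnessing small linear rankwidth enters the adjacency relation in two ways: through a family of intervals, and through the asymmetry of~\eqref{eq:adj}. The intervals always form a graph of small pathwidth. When a half-graph is excluded, the asymmetry is resolved by a coloring. Our argument uses the linear structure in both steps, and does not recover the more general results of~\cite{NOPRS,GPT,DGP}.

\begin{problem}
Is there an analogue of Lemma~\ref{lem:elim} for rank decompositions that gives an equally short proof for classes with bounded rankwidth?
\end{problem}

The authors of~\cite{NORS} ask for the growth rate of the supremum $g(r)$ of $\chi/\omega$ over graphs with linear rankwidth at most $r$. Their lexicographic powers of the $5$-cycle give $g(r)\ge(5/4)^{\lfloor r/2\rfloor}$. Together with Theorem~\ref{thm:cog}, this shows that $g(r)=2^{\Theta(r)}$.

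\begin{problem}
Determine $\limsup_{r\to\infty}g(r)^{1/r}$, which lies between $\sqrt5/2$ and $4$.
\end{problem}

\end{document}
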